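\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\pst}{\phi_p^{\ast}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remark1}{Remark 1}
\newtheorem*{remark2}{Remark 2}
\numberwithin{equation}{section}

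\begin{document}

\title[Optimal smoothness for joint spectral multipliers]{Optimal smoothness for joint spectral multipliers of mixed systems of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal order of smoothness in Wr\'obel's Marcinkiewicz-type multiplier theorem for commuting generators of symmetric contraction semigroups. The main new ingredient is the bound $\|L^{iu}\|_{p\to p}\le C_pe^{\pst|u|}$, $\pst=\arcsin|2/p-1|$, for every such generator. It removes the factor $(1+|u|)^{1/2}$ from an estimate of Carbonaro and Dragi\v{c}evi\'c. On the boundary of the poly-sector of angle $\pst$, an $L^2$ condition of order $\rho$ in each variable turns out to be sufficient for all systems if and only if $\rho>1/2$. Earlier theorems asked for $\rho>5/2$ for a system and $\rho>1$ for one operator. We also determine the threshold for $L^r$ conditions, $2\le r\le\infty$. For $r=\infty$ it equals $\frac12|1/p-1/2|$.
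\end{abstract}

\maketitle

\section{Introduction}

Let $L=(L_1,\ldots,L_d)$ be non-negative self-adjoint operators on $L^2(X,\nu)$ with commuting spectral projections, where $\nu$ is $\sigma$-finite. Their joint spectral measure $E$ assigns to each bounded Borel function $m$ the $L^2$-bounded operator
$$m(L)=\int_{[0,\infty)^d}m(\la)\,dE(\la).$$
Suppose that each $L_j$ generates a symmetric contraction semigroup. We ask how much regularity of $m$ is needed for $m(L)$ to be bounded on $L^p(X,\nu)$, $1<p<\infty$.

For one operator the question goes back to Stein \cite{St} and Cowling \cite{Co}. In this generality $m$ has to be holomorphic in a sector, and the Ornstein--Uhlenbeck operator shows that the angle cannot be less than
$$\pst=\arcsin|2/p-1|,$$
see \cite{GMMST}. Carbonaro and Dragi\v{c}evi\'c \cite{CD} proved that this angle is enough for every generator. They established
\begin{equation}\label{eq:CD}
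\|L^{iu}\|_{p\to p}\le C_p(1+|u|)^{1/2}e^{\pst|u|},\qquad u\in\R,
\end{equation}
and deduced, by the method of Meda \cite{Me}, a multiplier theorem with a H\"ormander condition of order $\rho>3/2$ on the boundary of the sector. The passage from imaginary powers to multipliers was sharpened by Kriegler and Weis \cite{KW} for the angle $0$, and by Haase and Pannasch \cite{HP} for general angles. Together with \eqref{eq:CD} this gives $\rho>1$, see \cite[Theorem 10.2]{HP}. As far as we know these are the best general results so far; compare the account of He \cite{He}, who recently found the optimal angle on $L^p(\ell^q)$. For the Ornstein--Uhlenbeck operator, Mauceri, Meda, and Sj\"ogren \cite{MMS} used Mehler's formula to prove \eqref{eq:CD} without the polynomial factor, with a constant depending on the dimension.

Joint holomorphic calculi were studied by Albrecht, Franks, and McIntosh \cite{AFM}. Wr\'obel \cite{W} considered mixed systems, for which $m$ is holomorphic in some of the variables and only smooth in the others. His main theorem \cite[Theorem 3.1]{W} starts from bounds
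$$\|L_j^{iu}\|_{p\to p}\lesssim(1+|u|)^{\alpha_j}e^{\phi_j|u|},$$
with $\phi_j=0$ in the non-holomorphic variables. It requires a Marcinkiewicz condition of order $\rho_j>\alpha_j+1$. For arbitrary systems he obtained the order $\rho_j>5/2$ at the angle $\pst$ \cite[Corollary 3.2]{W}; inserting \eqref{eq:CD} in his theorem gives $\rho_j>3/2$.

The purpose of this article is to replace these orders by the optimal ones. Theorem \ref{thm:main} shows that it suffices to have $\rho_j>\alpha_j+1/2$ when $\phi_j<\pst$, and $\rho_j>1/2$ when $\phi_j=\pst$. In the second case nothing is assumed about the imaginary powers. If derivatives are measured in $L^r$, $2\le r\le\infty$, rather than in $L^2$, the threshold $1/2$ at the angle $\pst$ becomes
\begin{equation}\label{eq:gamma}
\gamma=\gamma(p,r)=\frac1{2r}+\frac12\max\Big(\frac1r,\beta\Big),\qquad\text{where}\quad \beta=\Big|\frac1p-\frac12\Big|.
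\end{equation}
In particular $\gamma(p,\infty)=\beta/2$, which is half of what Fourier multipliers on the line require. We also find the exact rate at which the norm of the joint $H^\infty$ calculus can blow up as the angles decrease to $\pst$, see Corollary \ref{cor:univ}. The results at the angle $\pst$ are new already for $d=1$.

They rest on Theorem \ref{thm:ima}, which says that every generator of a symmetric contraction semigroup satisfies
$$\|L^{iu}\|_{p\to p}\le C_p\,e^{\pst|u|},$$
and that the same bound holds for quadratic means of the imaginary powers over intervals of length $|u|^{1/2}$. This makes the estimate of \cite{MMS} dimension free. The proof occupies Section \ref{sec:ima}. We run the semigroup with a matrix-valued time, and show that the decrease of the $L^p$ norm along this flow controls how far apart the frequencies present at one point of $X$ can be.

In Section \ref{sec:sharp} we prove that the threshold $\gamma(p,r)$ is optimal for all $r$, and that $\alpha_j+1/2$ is optimal for $r=2$, which is the scale used in \cite{W}. We do not claim that $\alpha_j+1/2$ is optimal for $r>2$, and we do not track the dependence of the constants on $p$.

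\section{Preliminaries}\label{sec:prel}

We write $L^p$ for $L^p(X,\nu)$, and $\|\cdot\|_p$, $\|\cdot\|_{p\to p}$ for its norm and operator norm. As in \cite{W}, the operators $L_j$ are non-negative, self-adjoint and strongly commuting, and they satisfy
\begin{equation}\tag{CTR}\label{CTR}
\|e^{-tL_j}f\|_p\le\|f\|_p,\qquad f\in L^2\cap L^p,\quad t>0,\quad 1\le p\le\infty,
\end{equation}
and
\begin{equation}\tag{ATL}\label{ATL}
E_{L_j}(\{0\})=0.
\end{equation}
Inner products are linear in the first argument. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$.

For $0<\phi<\pi/2$ let $S_\phi=\{z\ne0\colon|\arg z|<\phi\}$, and let $S_0=(0,\infty)$. For $\phi\in[0,\pi/2)^d$ put ${\bf S}_\phi=S_{\phi_1}\times\cdots\times S_{\phi_d}$. By $H^\infty({\bf S}_\phi)$ we mean the space of bounded continuous functions on ${\bf S}_\phi$ that are holomorphic in those variables for which $\phi_j>0$. By Fatou's theorem such a function has a.e.\ defined boundary values
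$$m_\ve(\la)=m(e^{i\ve_1\phi_1}\la_1,\ldots,e^{i\ve_d\phi_d}\la_d),\qquad\la\in(0,\infty)^d,\quad\ve\in\{-1,1\}^d.$$
We abbreviate $\ve\phi=(\ve_1\phi_1,\ldots,\ve_d\phi_d)$ and $e^y=(e^{y_1},\ldots,e^{y_d})$.

Let now $L$ be a single operator and $1<p<\infty$. Besides \eqref{eq:CD}, which is \cite[Proposition 11]{CD}, we use the following known facts. The semigroup is holomorphic and contractive on $L^p$ in the sector of angle $\pi/2-\pst$, see \cite{Kr}. The maximal and square function inequalities
\begin{equation}\label{eq:Stein}
\Big\|\sup_{t>0}|e^{-tL}f|\Big\|_p+\Big\|\Big(\int_0^\infty|tLe^{-tL}f|^2\,\frac{dt}t\Big)^{1/2}\Big\|_p\le C_p\|f\|_p
\end{equation}
hold, see \cite{St,Co,CDMY}. Finally, if $\mH_1,\mH_2$ are Hilbert spaces, a bounded operator $L^p\to L^p(\mH_1)$ extends to $L^p(\mH_2)\to L^p(\mH_1\otimes\mH_2)$, and its norm grows by at most a factor $C_p$. We call this the Marcinkiewicz--Zygmund theorem.

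The Mellin transform is $\M h(u)=\int_0^\infty h(\la)\la^{-iu}\,\frac{d\la}\la$. If $h\in L^1\cap L^2(\frac{d\la}{\la})$ and $f\in L^2$, the spectral theorem gives
\begin{equation}\label{eq:Mellin}
\int_0^\infty h(tL)f\;t^{-iu}\,\frac{dt}t=\M h(u)\,L^{iu}f.
\end{equation}
This holds weakly for every $u$. Since $h(tL)f\in L^2(d\nu\,\frac{dt}t)$, it also holds in the sense of Plancherel at a.e.\ point of $X$. Take $h(\la)=\la e^{-\la}$, so that $\M h(u)=\Gamma(1-iu)\neq0$. Then \eqref{eq:Stein} yields
\begin{equation}\label{eq:local}
\Big\|\Big(\int_{-R}^R|L^{iu}f|^2\,du\Big)^{1/2}\Big\|_p\le C_{p,R}\|f\|_p,\qquad R>0.
\end{equation}

\section{Multiplier theorems for general systems}\label{sec:mult}

Fix $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{z\in\Z^d}\chi(\cdot-z)=1$. For $\rho\in[0,\infty)^d$ let $D^\rho=\prod_j(1-\partial_j^2)^{\rho_j/2}$.

\begin{defi}
A bounded function $m$ on $(0,\infty)^d$ satisfies the \emph{$L^r$ Marcinkiewicz condition of order $\rho$} if
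$$\|m\|_{\rho,r}:=\sup_{z\in\R^d}\big\|D^\rho_y\big[\chi(y-z)\,m(e^y)\big]\big\|_{L^r(\R^d,dy)}<\infty.$$
\end{defi}

For $r=2$ and integer $\rho_j$ this is the condition used in \cite{W}. For $r=2$ and $d=1$ it is H\"ormander's condition. Recall that $\beta$ and $\gamma$ are given by \eqref{eq:gamma}. Our main result reads as follows.

\begin{thm}\label{thm:main}
Let $1<p<\infty$, $p\ne2$, $2\le r\le\infty$, and $\phi\in[0,\pi/2)^d$. For each $j$ with $\phi_j<\pst$ assume that, for some $\alpha_j\ge0$,
\begin{equation}\label{eq:hyp}
\|L_j^{iu}\|_{p\to p}\le C_j(1+|u|)^{\alpha_j}e^{\phi_j|u|},\qquad u\in\R.
\end{equation}
Let $\rho\in[0,\infty)^d$ satisfy
$$\rho_j>\alpha_j+\tfrac12\quad\text{if }\phi_j<\pst,\qquad\qquad\rho_j>\gamma(p,r)\quad\text{if }\phi_j=\pst.$$
Then, for every $m\in H^\infty({\bf S}_\phi)$,
$$\|m(L)\|_{p\to p}\le C\prod_{j\colon\phi_j>\pst}(\phi_j-\pst)^{-\gamma(p,r)}\ \max_{\ve\in\{-1,1\}^d}\|m_\ve\|_{\rho,r}.$$
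The constant $C$ depends only on $p,d,r,\rho$ and on the numbers $\alpha_j,C_j$ in \eqref{eq:hyp}.
\end{thm}

\begin{remark1}
The setting of \cite[Theorem 3.1]{W} is $r=2$, $\phi=(\phi_p^1,\ldots,\phi_p^n,0,\ldots,0)$ and $\alpha=\beta\cdot(\theta,\sigma)$. Thus the requirement $\rho>\beta\cdot(\theta,\sigma)+{\bf 1}$ made there is lowered by $1/2$ in every variable. It is lowered to $\rho_j>1/2$ if $\phi_p^j=\pst$, and it disappears if $\phi_p^j>\pst$.
\end{remark1}

\begin{remark2}
For $d=1$ and $\phi<\pst$ the order $\alpha+1/2$ is due to \cite{KW} and \cite{HP}.
\end{remark2}

We first record two corollaries. The first needs no assumptions other than those of Section \ref{sec:prel}.

\begin{cor}\label{cor:univ}
Let $1<p<\infty$, $p\neq2$, and let $L$ be any strongly commuting system satisfying \eqref{CTR} and \eqref{ATL}.
\begin{itemize}
\item[(i)] If $\phi_j=\pst$ and $\rho_j>1/2$ for all $j$, then
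$$\|m(L)\|_{p\to p}\le C_{p,d,\rho}\max_\ve\|m_\ve\|_{\rho,2},\qquad m\in H^\infty({\bf S}_\phi).$$
With $\|\cdot\|_{\rho,\infty}$ in place of $\|\cdot\|_{\rho,2}$ it is enough that $\rho_j>\frac12|1/p-1/2|$.
\item[(ii)] If $\phi_j=\pst+\delta<\pi/2$ for all $j$, where $\delta>0$, then
$$\|m(L)\|_{p\to p}\le C_{p,d}\,\delta^{-\frac d2|1/p-1/2|}\,\|m\|_{H^\infty({\bf S}_\phi)}.$$
\end{itemize}
\end{cor}

\begin{proof}
We have $\gamma(p,2)=1/2$ and $\gamma(p,\infty)=\beta/2$. For (ii) take $r=\infty$ and $\rho=0$.
\end{proof}

The second corollary halves the loss in \cite[Corollary 3.3]{W}.

\begin{cor}
Let $1<p<\infty$. Suppose that $\|h(L_j)\|_{p\to p}\lesssim\|h\|_{\alpha_j,2}$ for all bounded smooth $h$ on $(0,\infty)$ and all $j$. If $\rho_j>\alpha_j+1/2$ for all $j$, then $\|m(L)\|_{p\to p}\lesssim\|m\|_{\rho,2}$ for all bounded continuous $m$ on $(0,\infty)^d$.
\end{cor}

\begin{proof}
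The choice $h(\la)=\la^{iu}$ gives \eqref{eq:hyp} with $\phi_j=0$. For $p=2$ use the Sobolev embedding.
\end{proof}

The proof of Theorem \ref{thm:main} relies on two auxiliary results. The first is the heart of the paper and is proved in Section \ref{sec:ima}.

\begin{thm}\label{thm:ima}
Let $L$ be a single operator satisfying \eqref{CTR} and \eqref{ATL}, and let $1<p<\infty$. Then
\begin{equation}\label{eq:ima}
\|L^{iu}\|_{p\to p}\le C_p\,e^{\pst|u|},\qquad u\in\R.
\end{equation}
Moreover, if $R\ge1$ and $W\subset\{|u|\ge R\}$ is an interval of length $\sqrt R$, then
\begin{equation}\label{eq:window}
\Big\|\Big(\frac1{|W|}\int_W\big|e^{-\pst|u|}L^{iu}f\big|^2\,du\Big)^{1/2}\Big\|_p\le C_p\|f\|_p.
\end{equation}
\end{thm}

\begin{remark}
Without \eqref{ATL}, the bound \eqref{eq:ima} holds for $L^{iu}(I-E(\{0\}))$. To see this, apply it to $L+\delta$, let $\delta\to0^+$, and recall that $E(\{0\})$ is a contraction on $L^p$. This covers the Ornstein--Uhlenbeck operator in any dimension, finite or infinite.
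\end{remark}

The second result estimates one dyadic piece of a multiplier. Let $\omega_0\in C_c^\infty((-2,2))$ be equal to $1$ on $[-1,1]$, and for $k\ge1$ put
$$\omega_{\pm k}(u)=\big(\omega_0(2^{-k}u)-\omega_0(2^{1-k}u)\big)\mathbf 1_{\{\pm u>0\}}.$$
For $k\in\Z^d$ let $\Delta_k$ be the Fourier multiplier on $\R^d$ with symbol $\omega_k(u)=\prod_j\omega_{k_j}(u_j)$, and let $R_j=2^{|k_j|}$. Given $m\in H^\infty({\bf S}_\phi)$, set $\mu(y)=m(e^y)$ and $\mu_\ve(y)=m_\ve(e^y)$. In the rest of this section $Q$ runs over the cubes $z+[0,1]^d$, $z\in\Z^d$.

\begin{pro}\label{pro:piece}
Under the assumptions of Theorem \ref{thm:main}, the norm of $(\Delta_k\mu)(\log L)$ on $L^p$ is at most
$$C\prod_{j\colon\phi_j<\pst}R_j^{\alpha_j+1/2}\prod_{j\colon\phi_j\ge\pst}R_j^{\gamma}\,e^{-(\phi_j-\pst)R_j/8}\ \max_\ve\,\sup_Q\|\Delta_k\mu_\ve\|_{L^r(Q)}.$$
\end{pro}

\begin{proof}
The adjoint of $m(L)$ corresponds to the function $\overline{m(\bar z)}$, and \eqref{eq:hyp} is invariant under duality. So we may assume that $p>2$. Let $q=p'$.

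We share the imaginary powers between $L^p$ and $L^q$ by a factorization of the kind used in transference, cf.\ \cite{Ha1,Ro}. Put $\ve_j=-1$ if $k_j\ge0$, and $\ve_j=1$ if $k_j<0$. Put $\ell_j=R_j$ if $\phi_j\ge\pst$, and $\ell_j=1$ otherwise; let $\ell=\ell_1\cdots\ell_d$. Choose smooth functions $a_j,b_j$ such that
$$\supp b_j\subset-\ve_j[\ell_j/8,\ell_j/4],\qquad0\le b_j\lesssim\ell_j^{-1},\qquad\int b_j=1,\qquad0\le a_j\le1.$$
If $k_j\ne0$, let $a_j$ be equal to $1$ on $-\ve_j[R_j/4,2R_j]$ and supported in $-\ve_j[0,3R_j]$. If $k_j=0$, let it be equal to $1$ on $[-3,3]$ and supported in $[-4,4]$. The tensor products $a=\bigotimes a_j$ and $b=\bigotimes b_j$ satisfy $a*b=1$ on $\supp\omega_k$. On their supports $e^{\ve_j\phi_ju_j}\lesssim e^{-\phi_j|u_j|}$. Define
$$A(y)=\int a(u)e^{\langle\ve\phi,u\rangle}e^{i\langle u,y\rangle}\,du,\qquad B(y)=\int b(u)e^{\langle\ve\phi,u\rangle}e^{i\langle u,y\rangle}\,du.$$

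Shifting the contour in the convolution that defines $\Delta_k\mu$, we get $\omega_k\widehat\mu=e^{\langle\ve\phi,\cdot\rangle}\omega_k\widehat{\mu_\ve}$. Hence $\Delta_k\mu=(2\pi)^{-d}(\Delta_k\mu_\ve)*(AB)$. Take $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$ with $\|f\|_p=\|g\|_q=1$. Then
\begin{equation}\label{eq:factor}
\langle(\Delta_k\mu)(\log L)f,g\rangle=(2\pi)^{-d}\int_X\int_{\R^d}\Delta_k\mu_\ve(y)\,F(y)\,\overline{G(y)}\,dy\,d\nu,
\end{equation}
where
\begin{align*}
F(y)&=A(\log L-y)f=\int e^{-i\langle u,y\rangle}a(u)e^{\langle\ve\phi,u\rangle}L^{iu}f\,du,\\
G(y)&=\overline B(\log L-y)g=\int e^{i\langle u,y\rangle}h(u)\,du,\qquad h(u)=b(u)e^{\langle\ve\phi,u\rangle}L^{-iu}g,
\end{align*}
and $L^{iu}=L_1^{iu_1}\cdots L_d^{iu_d}$.

Let $1/s=1/2+1/r$. At a.e.\ point of $X$ we have the Hausdorff--Young inequality for amalgams,
$$\Big(\sum_Q\|G\|_{L^{s'}(Q)}^2\Big)^{1/2}\lesssim\Big(\sum_Q\|h\|_{L^2(Q)}^s\Big)^{1/s}=:h^\sharp.$$
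Indeed, for $s=2$ this is Plancherel's theorem. For $s=1$ it reduces to $h$ supported in one cube, and then follows from the Sobolev embedding and Plancherel's theorem. The other cases follow by interpolation. By H\"older's inequality, \eqref{eq:factor} is therefore bounded by a constant times
\begin{equation}\label{eq:three}
\sup_Q\|\Delta_k\mu_\ve\|_{L^r(Q)}\ \big\|\,\|F\|_{L^2(\R^d)}\big\|_p\ \|h^\sharp\|_q.
\end{equation}

Plancherel's theorem and Minkowski's inequality, followed by \eqref{eq:hyp} and \eqref{eq:ima}, give
\begin{equation}\label{eq:F}
\big\|\,\|F\|_{L^2(\R^d)}\big\|_p\lesssim\Big(\int\big\|a(u)e^{\langle\ve\phi,u\rangle}L^{iu}f\big\|_p^2\,du\Big)^{1/2}\lesssim\ell^{1/2}\prod_{j\colon\phi_j<\pst}R_j^{\alpha_j+1/2}.
\end{equation}

To estimate $h^\sharp$, cover $\supp b$ by $O(\ell^{1/2})$ non-overlapping boxes $W$ with integer vertices and sides $\lceil\ell_j^{1/2}\rceil$. Each box consists of $O(\ell^{1/2})$ cubes $Q$. On a given box apply \eqref{eq:window} in the variables with $\ell_j\ge8$, and \eqref{eq:local} in the others. The Marcinkiewicz--Zygmund theorem allows us to do this one variable at a time. We obtain
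$$\big\|\,\|h\|_{L^2(W)}\big\|_q\lesssim\vartheta\,\ell^{-1}|W|^{1/2}\lesssim\vartheta\,\ell^{-3/4},\qquad\text{where}\quad\vartheta=\prod_{j\colon\phi_j\ge\pst}e^{-(\phi_j-\pst)R_j/8}.$$
Let $\sigma=\min(s,q)$, so that $1/\sigma=1/2+\max(1/r,\beta)$. H\"older's inequality inside each box gives
$$h^\sharp\lesssim\ell^{\frac1{2r}}\Big(\sum_W\|h\|_{L^2(W)}^s\Big)^{1/s}\le\ell^{\frac1{2r}}\Big(\sum_W\|h\|_{L^2(W)}^\sigma\Big)^{1/\sigma}.$$
As $\sigma\le q$, Minkowski's inequality yields
$$\|h^\sharp\|_q\lesssim\vartheta\,\ell^{\frac1{2r}+\frac1{2\sigma}-\frac34}=\vartheta\,\ell^{\gamma-1/2}.$$
Inserting this and \eqref{eq:F} in \eqref{eq:three} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that
\begin{equation}\label{eq:decay}
\sup_Q\|\Delta_k\mu_\ve\|_{L^r(Q)}\lesssim\prod_jR_j^{-\rho_j}\,\|m_\ve\|_{\rho,r}.
\end{equation}
By translation we may take $Q=[0,1]^d$. Consider $\Delta_k[\chi(\cdot-z)\mu_\ve]$ on $Q$, for $z\in\Z^d$. If $|z_j|\ge3$, then in the $j$-th variable only the part of the convolution kernel outside $(-|z_j|/3,|z_j|/3)$ matters, and this part has $L^1$ norm $O(R_j^{-\rho_j}|z_j|^{-2})$. If $|z_j|<3$, we factor out $(1-\partial_j^2)^{\rho_j/2}$, which leaves a kernel of $L^1$ norm $O(R_j^{-\rho_j})$. The operators $(1-\partial_j^2)^{-\rho_j/2}$ are contractions on $L^r$. Thus Young's inequality gives
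$$\|\Delta_k[\chi(\cdot-z)\mu_\ve]\|_{L^r(Q)}\lesssim\prod_jR_j^{-\rho_j}(1+|z_j|)^{-2}\,\|m_\ve\|_{\rho,r}.$$
Summing over $z$ we get \eqref{eq:decay}.

Since $\mu$ is bounded and continuous, the cubic partial sums of $\sum_k\Delta_k\mu$ converge to $\mu$ boundedly and pointwise. The corresponding operators therefore converge to $m(L)$ strongly on $L^2$. It remains to sum the bounds given by Proposition \ref{pro:piece} and \eqref{eq:decay}. The sum is a product of $d$ series. Those with $\phi_j\le\pst$ are convergent geometric series, and those with $\phi_j>\pst$ are $O((\phi_j-\pst)^{-\gamma})$.
\end{proof}

\section{Imaginary powers at the critical angle}\label{sec:ima}

Here we prove Theorem \ref{thm:ima}. The case $p=2$ is trivial, so we fix $p>2$ and treat $p$ and $q=p'$ together. The letter $s$ stands for either of them. We put
$$\phi=\pst,\qquad\eta=2\tan\phi,\qquad T_u=e^{-\phi|u|}L^{iu}.$$
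Implicit constants depend only on $p$. The symbol $\iint$ denotes integration over $X\times(0,\infty)$ with respect to $d\nu\,\frac{dt}t$.

Let $\Lambda\ge4$ be an integer depending only on $p$, to be fixed in Lemma \ref{lem:lower}. For a positive integer $M$ set
$$N=\Lambda M^2,\qquad K=M\Z\cap[3N,4N),\qquad\zeta=\frac12\Big(1-\frac1N\Big)e^{i\phi}\cos\phi,$$
and define
$$P_j(\la)=\frac{(\zeta\la)^j}{j!}e^{-(1-\zeta)\la},\qquad\psi_k=\frac1M\sum_{a,b=0}^{M-1}P_{k+a-b},\quad k\in K.$$
The set $K$ has $\Lambda M$ elements, and the intervals $W_k=[\eta k,\eta(k+M)]$, $k\in K$, tile $[3\eta N,4\eta N]$.

The plan is as follows. Each single $\psi_k$ is enough to recover $T_u$ for $u\in W_k$. On the other hand, up to a small error, we shall bound the sum over all $k\in K$ of the relevant norms of $\psi_k(tL)f$. Averaging in $k$ then gains the factor $M\approx|u|^{1/2}$ that separates \eqref{eq:CD} from \eqref{eq:ima}. We begin with the first point.

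\begin{lem}\label{lem:lower}
If $\Lambda$ is large enough, then for all $M$ and all $k,k'\in K$,
\begin{align}
|\M\psi_k(u)|&\gtrsim M^{-1}e^{-\phi u},&&u\in W_k,\label{eq:low1}\\
\big|\M\big[\psi_k(k\,\cdot)\psi_{k'}(k'\cdot)\big](u)\big|&\gtrsim M^{-1}e^{-\phi u},&&|u-\eta(k+k')|\le\eta M.\label{eq:low2}
\end{align}
\end{lem}

\begin{proof}
For $j\ge1$ we have
$$\M P_j(u)=\frac{\zeta^j}{j!}\,\Gamma(j-iu)\,(1-\zeta)^{iu-j}.$$
The number $\zeta_0=\frac12e^{i\phi}\cos\phi$ satisfies $(1-\zeta_0)/\zeta_0=1-i\eta$. In particular $\arg(1-\zeta_0)=\phi-\arctan\eta$.

Let $l\in[3N,8N]$ be an integer and let $|u-\eta l|\le\eta M$. Replacing $\zeta$ by $\zeta_0$ changes $|\M P_l(u)|$ only by a factor $\approx1$. So, with $x=u/l$, Stirling's formula gives
$$|\M P_l(u)|\approx l^{-1}e^{-\phi u}e^{l\,w(x)},\qquad w(x)=\frac12\log\frac{1+x^2}{1+\eta^2}-x(\arctan x-\arctan\eta).$$
Here $w(\eta)=0$ and $w'(x)=\arctan\eta-\arctan x$. Thus $l|w(x)|\le l(x-\eta)^2\le\eta^2$, and $|\M P_l(u)|\approx N^{-1}e^{-\phi u}$. Next, for $|j-l|\le2M$,
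$$\frac{\M P_{j+1}(u)}{\M P_j(u)}=\frac\zeta{1-\zeta}\cdot\frac{j-iu}{j+1}=1+O(M/N),$$
with a constant independent of $\Lambda$. Hence $\M P_j(u)/\M P_l(u)=1+O(1/\Lambda)$ for these $j$. We fix $\Lambda$ so large that all these quotients have real part at least $1/2$. Then, for any $c_j\ge0$,
\begin{equation}\label{eq:positive}
\Big|\sum_{|j-l|\le2M}c_j\,\M P_j(u)\Big|\gtrsim M^{-2}e^{-\phi u}\sum_{|j-l|\le2M}c_j.
\end{equation}

The coefficients of $\psi_k$ add up to $M$, so \eqref{eq:positive} with $l=k$ gives \eqref{eq:low1}. For \eqref{eq:low2} take $l=k+k'$ and note that
$$P_a(k\la)P_b(k'\la)=\frac{\pi_k(a)\pi_{k'}(b)}{\pi_l(a+b)}\,P_{a+b}(l\la),\qquad\text{where}\quad\pi_k(a)=e^{-k}\frac{k^a}{a!}.$$
By Stirling's formula the quotient is $\approx M^{-1}$ when $|a-k|<M$ and $|b-k'|<M$. Consequently $\psi_k(k\la)\psi_{k'}(k'\la)=\sum_{|j-l|\le2M}c_jP_j(l\la)$ with $c_j\ge0$ and $\sum c_j\approx M$. Dilations do not change the modulus of a Mellin transform, so \eqref{eq:positive} applies again.
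\end{proof}

Everything in this section remains true, with the same proofs, if $\zeta$ is replaced by $\bar\zeta$. This turns $\psi_k$ into $\bar\psi_k$, and $\M(\cdot)(u)$ into $\M(\cdot)(-u)$ in Lemma \ref{lem:lower}. For this reason we give the arguments only for positive $u$.

We now realize all the $\psi_k$ within one vector-valued flow. For $0\le j<M$ let
$$w_j=\big(1,\tfrac j{2M},(\tfrac j{2M})^2,\ldots\big)\in\ell^2,$$
and let $\mH_0$ be the span of these vectors. Let $B$ be $2M$ times the backward shift of $\ell^2$, restricted to $\mH_0$. Then $Bw_j=jw_j$ and $\|B\|\le2M$. Let $\mH$ be the finite-dimensional Hilbert space of sequences $a=(a_j)_{0\le j<4N}$ with $a_j\in\mH_0$. On $\mH$ define
$$(Sa)_j=a_{j-1},\qquad(\mN a)_j=ja_j,\qquad(Ba)_j=Ba_j,\qquad Z=I-\zeta(I+S),$$
where $a_{-1}=0$. Let
$$v=M^{-1/2}(w_0,\ldots,w_{M-1},0,\ldots,0).$$
Then $|v|\le2$ and $(\mN-B)v=0$. For $f\in L^2\cap L^s$ define the $\mH$-valued function $V(t)=V^f(t)=e^{-tZL}vf$, that is,
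$$V_j(t)=M^{-1/2}\sum_{0\le b\le\min(j,M-1)}w_b\,P_{j-b}(tL)f.$$
Since $|\zeta|<\cos\phi$, the point $1-\zeta$ lies in the open sector where the semigroup is holomorphic on $L^s$. Thus $V$ is continuous from $[0,\infty)$ to $L^s(\mH)$, $V(0)=vf$, and $V'=-ZLV$ for $t>0$. From $[\mN-B,S]=S$ we get $(\mN-B)e^{\zeta\la S}v=\zeta\la Se^{\zeta\la S}v$, and therefore
\begin{equation}\label{eq:number}
(\mN-B)V(t)=t\,\zeta SLV(t).
\end{equation}
Finally, $\psi_k(tL)f$ is the first $\ell^2$-coordinate of $M^{-1/2}\sum_{k\le j<k+M}V_j(t)$. Hence
\begin{equation}\label{eq:psiV}
|\psi_k(tL)f|^2\le\sum_{k\le j<k+M}|V_j(t)|^2,\qquad k\in K.
\end{equation}

For $a\in\mH\setminus\{0\}$ put
$$c(a)=|a|^{-2}\sum_jj\,|a_j|^2,\qquad Q(a)=\sum_{j\ge N}\Big(1+\frac{|j-c(a)|}M\Big)|a_j|^2.$$
At $a=0$ we give $c(a)$, $Q(a)$ and $|a|^{s-2}Q(a)$ the value $0$. The following is the key estimate.

\begin{pro}\label{pro:key}
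For $s\in\{p,q\}$ and $f\in L^2\cap L^s$ we have, uniformly in $M$,
$$\iint|V|^{s-2}Q(V)\lesssim\|f\|_s^s.$$
\end{pro}

Its proof uses the heat flow method, as in \cite{CD}, and needs two lemmas. Call a map $\Phi\colon\mH\to\mH$ \emph{admissible} if it is $C^1$ in the real sense away from the origin, $\Phi(0)=0$, and $\Phi(za)=z|z|^{s-2}\Phi(a)$ for $z\in\C\setminus\{0\}$. An example is $J(a)=|a|^{s-2}a$.

The first lemma is an instance of the known reduction to a two-point space, see \cite{CD}, \cite[Theorem 2.2]{Ha2}, and \cite{HKV}. We include the short argument.

\begin{lem}\label{lem:mono}
Let $\Phi$ be admissible, and suppose that $\Real\langle x,\Phi'(a)x\rangle\ge0$ for all $x\in\mH$ and $|a|=1$. Then $\Real\int_X\langle LF,\Phi(F)\rangle\,d\nu\ge0$ for every $F$ in the domain of $L$ on $L^s(\mH)$.
\end{lem}

\begin{proof}
Integrating along segments, and using continuity for those through the origin, we get $\Real\langle a-b,\Phi(a)-\Phi(b)\rangle\ge0$ for all $a,b\in\mH$.

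Let $F=\sum_ja_j\mathbf 1_{E_j}$ be a simple function, with disjoint $E_j$ of finite measure, and let $t>0$. Write $\int_{E_l}e^{-tL}\mathbf 1_{E_j}\,d\nu=\tau_{jl}z_{jl}$, where $\tau_{jl}=\tau_{lj}\ge0$, $|z_{jl}|=1$, and $z_{lj}=\bar z_{jl}$. By \eqref{CTR}, $\sum_j\tau_{jl}\le\nu(E_l)$. Symmetrizing in $j,l$ gives
\begin{align*}
\int_X\langle F-e^{-tL}F,\Phi(F)\rangle\,d\nu&=\sum_l\Big(\nu(E_l)-\sum_j\tau_{jl}\Big)\langle a_l,\Phi(a_l)\rangle\\
&\quad+\frac12\sum_{j,l}\tau_{jl}\big\langle a_l-z_{jl}a_j,\Phi(a_l)-\Phi(z_{jl}a_j)\big\rangle.
\end{align*}
The real part of this is non-negative. The same holds for all $F\in L^s(\mH)$, because $F\mapsto\Phi(F)$ is continuous from $L^s(\mH)$ to $L^{s'}(\mH)$. Now divide by $t$ and let $t\to0^+$.
\end{proof}

The second lemma shows that $Z$ is nearly degenerate only in very special directions.

\begin{lem}\label{lem:coercive}
Let $a,x\in\mH$, $|a|=1$, and $x^\perp=x-\langle x,a\rangle a$. Then
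$$\Real\langle Zx,J'(a)x\rangle\gtrsim|x^\perp|^2+|x-Sx|^2+N^{-1}|x|^2.$$
\end{lem}

\begin{proof}
Put $\kappa=\sqrt{s-1}$ and $y=J'(a)x=x+(s-2)\Real\langle x,a\rangle\,a$. The real-linear symmetric map $J'(a)$ has eigenvalues $1$ and $\kappa^2$, so $s\Real\langle x,y\rangle=|y|^2+\kappa^2|x|^2$. For both values of $s$ we have $\cos\phi=2\kappa/s$. Moreover,
\begin{equation}\label{eq:Y}
Z=I-(\cos\phi)\,Y,\qquad Y=\Big(1-\frac1N\Big)e^{i\phi}\,\frac{I+S}2.
\end{equation}
Completing the square we obtain
\begin{equation}\label{eq:square}
s\Real\langle Zx,y\rangle=|y-\kappa Yx|^2+\kappa^2\big(|x|^2-|Yx|^2\big).
\end{equation}
Since $\|S\|\le1$ and $N\ge4$, the parallelogram law gives
$$|x|^2-|Yx|^2\ge N^{-1}|x|^2+\tfrac18|x-Sx|^2.$$
It remains to control $x^\perp$. The component of $y-\kappa e^{i\phi}x$ orthogonal to $a$ is $(1-\kappa e^{i\phi})x^\perp$, and $\kappa\ne1$. Therefore
$$|x^\perp|\lesssim|y-\kappa Yx|+|Yx-e^{i\phi}x|\le|y-\kappa Yx|+N^{-1}|x|+|x-Sx|.$$
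The square of each term on the right is dominated by \eqref{eq:square}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:key}]
Let $\sigma_{jl}=\sgn(j-l)$ if $\max(j,l)\ge N$, and $\sigma_{jl}=0$ otherwise. Define admissible maps by
$$G_1(a)_j=|a|^{s-2}\,\mathbf 1_{\{j\ge N\}}\,a_j,\qquad G_2(a)_j=|a|^{s-4}\Big(\sum_l\sigma_{jl}|a_l|^2\Big)a_j,\qquad G=\frac{10}NG_1+\frac1MG_2.$$
The antisymmetric weight in $G_2$ is modeled on interaction Morawetz estimates, cf.\ \cite{CKSTT}.

Let $|a|=1$. Since $|\sigma_{jl}|\le1$, we have $|G_2(a)|\le1$ and $|G_1'(a)x|+|G_2'(a)x|\lesssim|x|$. By antisymmetry, $\langle b,G_2(b)\rangle=0$ for all $b\in\mH$. Differentiating this identity at $b=a$ we get
$$\langle a,G_2'(a)x\rangle=-\langle x,G_2(a)\rangle=-\langle x^\perp,G_2(a)\rangle.$$
Writing $Sx=(Sx-x)+x^\perp+\langle x,a\rangle a$, we conclude that
$$|\langle Sx,G_2'(a)x\rangle|\lesssim|x|\,\big(|x-Sx|+|x^\perp|\big).$$
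As $M^2\approx N$, it follows that
$$|\langle Sx,G'(a)x\rangle|\lesssim|x^\perp|^2+|x-Sx|^2+N^{-1}|x|^2.$$
By Lemma \ref{lem:coercive} there is $\delta>0$, depending only on $p$, such that $\Phi=Z^*J-\delta\bar\zeta S^*G$ satisfies the assumption of Lemma \ref{lem:mono}. Applying that lemma to $V(t)$ and using \eqref{eq:number}, we obtain
\begin{equation}\label{eq:flow}
\frac\delta t\Real\int_X\langle(\mN-B)V,G(V)\rangle\,d\nu\le\Real\int_X\langle ZLV,J(V)\rangle\,d\nu=-\frac1s\frac d{dt}\|V(t)\|_s^s.
\end{equation}

We bound the integrand on the left from below. Let again $|a|=1$, and put $\Pi=\sum_{j\ge N}|a_j|^2$. Recall that $B$ acts on each $a_j$ separately and $\|B\|\le2M\le N/2$. Hence
\begin{align*}
\Real\langle(\mN-B)a,G_1(a)\rangle&\ge N\Pi/2,\\
|\langle Ba,G_2(a)\rangle|&\le2M\sum_{j,l}|\sigma_{jl}|\,|a_j|^2|a_l|^2\le4M\Pi,\\
\langle\mN a,G_2(a)\rangle&=\frac12\sum_{\max(j,l)\ge N}|j-l|\,|a_j|^2|a_l|^2\ge\frac12\sum_{j\ge N}|j-c(a)|\,|a_j|^2.
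\end{align*}
The last step is Jensen's inequality. Combining these bounds and using homogeneity, we get
$$\Real\langle(\mN-B)a,G(a)\rangle\ge\tfrac12|a|^{s-2}Q(a),\qquad a\in\mH.$$
It remains to integrate \eqref{eq:flow} over $t>0$.
\end{proof}

We shall also need an upper bound for the Mellin transform of $\Psi(\la)=e^{-\la Z}v-e^{-\la}v$. We have $\M\Psi(u)=\Gamma(-iu)(Z^{iu}-I)v$. By \eqref{eq:Y} and von Neumann's inequality, $\|Z^{iu}-I\|$ is at most the supremum of $|z^{iu}-1|$ over the disc $|z-1|\le(1-1/N)\cos\phi$. On this disc $|\log z|\lesssim1$ and $|\arg z|\le\pi/2-\phi-(\cos\phi)/N$. Thus, by Stirling's formula,
\begin{equation}\label{eq:upper}
|\M\Psi(u)|\lesssim(1+|u|)^{-1/2}e^{-\phi|u|}e^{-|u|(\cos\phi)/N},\qquad u\in\R.
\end{equation}

For the exponent $q<2$, Proposition \ref{pro:key} has the following consequence. Put $\tau=(q-1)/4>0$.

\begin{lem}\label{lem:split}
Let $g\in L^2\cap L^q$, $\|g\|_q=1$, and suppose that, for some $0\le\theta\le1/2$,
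\begin{equation}\label{eq:theta}
\int_{-R}^R\|T_ug\|_q\,du\lesssim R^{1+\theta},\qquad R\ge1.
\end{equation}
Then $\psi_k(tL)g=h_k(t)+h_k'(t)$, $k\in K$, where $h_k,h_k'\in L^2(d\nu\,\frac{dt}t)$ and
$$\sum_{k\in K}\iint|h_k|^q\lesssim1,\qquad\qquad\Big\|\Big(\sum_{k\in K}\int_0^\infty|h_k'|^2\,\frac{dt}t\Big)^{1/2}\Big\|_q\lesssim N^{\theta-\tau}.$$
\end{lem}

\begin{proof}
Let $V=V^g$ and $d_k=1+|k-c(V)|/M$. By \eqref{eq:psiV},
\begin{equation}\label{eq:dk}
\sum_{k\in K}d_k\,|\psi_k(tL)g|^2\le2Q(V).
\end{equation}
Let $\Omega\subset X\times(0,\infty)$ be the set where $c(V)\ge2N$. Put $h_k=\mathbf 1_\Omega\,\psi_k(tL)g$ and $h_k'=\mathbf 1_{\Omega^c}\,\psi_k(tL)g$.

On $\Omega$ we have $2N|V|^2\le N|V|^2+4N\sum_{j\ge N}|V_j|^2$, so that $Q(V)\ge|V|^2/4$. Moreover $\sum_kd_k^{-q/(2-q)}\lesssim1$, because $K\subset M\Z$ and $q>1$. Hence H\"older's inequality and \eqref{eq:dk} give
$$\sum_k|h_k|^q\lesssim\mathbf 1_\Omega\,Q(V)^{q/2}\lesssim|V|^{q-2}Q(V).$$
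The first estimate now follows from Proposition \ref{pro:key}.

For the second we use a maximal function, as in Stein's proof of the Littlewood--Paley inequality \cite{St}, and bound it by Cowling's Mellin transform argument \cite{Co}. Since $V(t)=v\,e^{-tL}g+\Psi(tL)g$, Mellin inversion shows that
$$|V(t)|\le V^*:=2\sup_{t>0}|e^{-tL}g|+\int_\R|\M\Psi(u)|\,|L^{iu}g|\,du.$$
From \eqref{eq:Stein}, \eqref{eq:upper} and \eqref{eq:theta} we get $\|V^*\|_q\lesssim N^{1/2+\theta}$. Outside $\Omega$ we have $d_k\ge N/M\ge M$ for all $k\in K$. So \eqref{eq:dk} gives
$$\sum_k\int_0^\infty|h_k'|^2\,\frac{dt}t\le\frac2M\,(V^*)^{2-q}\int_0^\infty|V|^{q-2}Q(V)\,\frac{dt}t.$$
By H\"older's inequality and Proposition \ref{pro:key}, the square root of the left-hand side has $L^q$ norm at most a constant times
$$M^{-1/2}\|V^*\|_q^{1-q/2}\lesssim N^{-1/4+(1/2+\theta)(1-q/2)}\le N^{\theta-\tau}.\qedhere$$
\end{proof}

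\begin{proof}[Proof of Theorem \ref{thm:ima}]
Let $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$, with $\|f\|_p=\|g\|_q=1$.

\emph{Step 1: an estimate on average.} For $k\in K$ set
$$\mathcal S_kg=\Big(\frac1{|W_k|}\int_{W_k}|T_ug|^2\,du\Big)^{1/2}.$$
Assume \eqref{eq:theta} and take $h_k,h_k'$ from Lemma \ref{lem:split}. By \eqref{eq:Mellin} and \eqref{eq:low1}, we have $|T_ug|\lesssim M|\M h_k(u)+\M h_k'(u)|$ a.e.\ on $X\times W_k$. Apply the H\"older and Hausdorff--Young inequalities to $\M h_k$, and Plancherel's theorem to $\M h_k'$. At a.e.\ point of $X$ we get
$$\mathcal S_kg\lesssim\Big(M\int_0^\infty|h_k|^q\,\frac{dt}t\Big)^{1/q}+\Big(M\int_0^\infty|h_k'|^2\,\frac{dt}t\Big)^{1/2}.$$
Raise this to the power $q$, average over $k\in K$, and integrate over $X$. Since $\#K\approx M$ and $q<2$, Jensen's inequality and Lemma \ref{lem:split} give
\begin{equation}\label{eq:average}
\Big(\frac1{\#K}\sum_{k\in K}\|\mathcal S_kg\|_q^q\Big)^{1/q}\lesssim1+N^{\theta-\tau}.
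\end{equation}

Again because $q<2$, the mean of $\|T_ug\|_q$ over $W_k$ is at most $\|\mathcal S_kg\|_q$. So its mean over $[3\eta N,4\eta N]$ is $O(1+N^{\theta-\tau})$. For large $R$ the interval $[R,2R]$ is covered by boundedly many intervals $[3\eta N,4\eta N]$ with $N=\Lambda M^2\approx R$. Negative $u$ are treated symmetrically, and bounded $u$ by \eqref{eq:CD}. We conclude that \eqref{eq:theta} holds with $\max(\theta-\tau,0)$ in place of $\theta$.

By \eqref{eq:CD} we may start from $\theta=1/2$. After a number of steps depending only on $p$ we reach $\theta=0$. From now on we use Lemma \ref{lem:split} and \eqref{eq:average} with $\theta=0$.

\emph{Step 2: proof of \eqref{eq:ima}.} Suppose that, for some $0\le\kappa\le1/2$,
\begin{equation}\label{eq:kappa}
\|T_u\|_{p\to p}\lesssim(1+|u|)^\kappa,\qquad u\in\R.
\end{equation}
Let $V=V^f$. By \eqref{eq:psiV}, the sum $\sum_k|\psi_k(tL)f|^2$ is dominated by $|V|^2$ and by $Q(V)$. Since $p>2$, Proposition \ref{pro:key} gives
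\begin{equation}\label{eq:lp}
\sum_{k\in K}\iint|\psi_k(tL)f|^p\le\iint|V|^{p-2}Q(V)\lesssim1.
\end{equation}
The same sum is dominated by $|\Psi(tL)f|^2$, because $v_j=0$ for $j\ge M$. So \eqref{eq:Mellin}, Plancherel's theorem, Minkowski's inequality, \eqref{eq:upper} and \eqref{eq:kappa} give
\begin{equation}\label{eq:l2}
\begin{split}
\Big\|\Big(\sum_{k\in K}\int_0^\infty|\psi_k(tL)f|^2\,\frac{dt}t\Big)^{1/2}\Big\|_p&\lesssim\Big(\int_\R|\M\Psi(u)|^2\|L^{iu}f\|_p^2\,du\Big)^{1/2}\\
&\lesssim N^\kappa(\log N)^{1/2}.
\end{split}
\end{equation}

Let $u$ be large. Choose $M$ so that $7N\le u/\eta\le15N/2$, and let $l$ be the largest multiple of $M$ not exceeding $u/\eta$. There are $\approx M$ indices $k\in K$ with $k>7N/2$, and for each of them $k'=l-k$ belongs to $K$. For each such pair, \eqref{eq:Mellin} and \eqref{eq:low2} give
$$|\langle T_uf,g\rangle|\lesssim M\iint|\psi_{k'}(k'tL)f|\,|\bar\psi_k(ktL)g|.$$
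Average over these $k$, and split $\bar\psi_k(tL)g=h_k(t)+h_k'(t)$ by Lemma \ref{lem:split} applied with $\bar\zeta$. We obtain
$$|\langle T_uf,g\rangle|\lesssim\sum_k\iint|\psi_{k'}(k'tL)f|\,\big(|h_k(kt)|+|h_k'(kt)|\big).$$
The measure $dt/t$ is dilation invariant, and the map $k\mapsto k'$ is injective. By H\"older's inequality and \eqref{eq:lp}, the terms with $h_k$ contribute $O(1)$. For the terms with $h_k'$ we use the Cauchy--Schwarz inequality in $(k,t)$, H\"older's inequality on $X$, and \eqref{eq:l2}. Altogether,
$$|\langle T_uf,g\rangle|\lesssim1+N^{\kappa-\tau}(\log N)^{1/2}.$$
Since $N\approx u$, this proves \eqref{eq:kappa} with $\max(\kappa-\tau/2,0)$ in place of $\kappa$. Starting from \eqref{eq:CD}, we reach $\kappa=0$ in finitely many steps. This is \eqref{eq:ima} for $p$, and duality gives it for $q$.

\emph{Step 3: proof of \eqref{eq:window}.} For the exponent $p$ it follows from \eqref{eq:ima} and Minkowski's inequality. Consider the exponent $q$, and let $W\subset[R,\infty)$. For $u,w\ge0$ we have $T_{u+w}=T_wT_u$. By \eqref{eq:ima} and the Marcinkiewicz--Zygmund theorem, the operators $T_w$ are uniformly bounded on Hilbert-valued $L^q$. Hence a bound for the quadratic mean of $T_ug$ over an interval in $[0,\infty)$ passes to all its translates to the right.

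For bounded $R$ we conclude by \eqref{eq:local}. For large $R$ take the largest $M$ with $4\eta N\le R$. By \eqref{eq:average} there is $k\in K$ with $\|\mathcal S_kg\|_q\lesssim1$. Since $|W_k|\approx\sqrt R$, the interval $W$ is covered by boundedly many right translates of $W_k$. The proof is complete.
\end{proof}

\section{Optimality of the thresholds}\label{sec:sharp}

It is enough to give examples with $d=1$. Indeed, we may complete a single operator to a system by copies of the identity, and let $m$ depend on one variable. We say that $(\rho,r)$ \emph{fails for $L$ at the angle $\phi$} if there is $m\in H^\infty(S_\phi)$ with $\|m_{\pm1}\|_{\rho,r}<\infty$ for which $m(L)$ is unbounded on $L^p$. By the closed graph theorem this happens as soon as there is no estimate
\begin{equation}\label{eq:apriori}
\|m(L)\|_{p\to p}\lesssim\|m\|_{H^\infty(S_\phi)}+\max_\ve\|m_\ve\|_{\rho,r}.
\end{equation}
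Let $\mD=-\frac{d^2}{dx^2}-2\frac d{dx}$ be the Laplacian with drift on $L^2(\R,e^{2x}dx)$. It satisfies \eqref{CTR} and \eqref{ATL}.

\begin{thm}\label{thm:sharp}
Let $1<p<\infty$, $p\ne2$.
\begin{itemize}
\item[(i)] Let $2\le r\le\infty$. If $0\le\rho<\gamma(p,r)$, or if $\rho=1/r$, then $(\rho,r)$ fails for $\mD$ at the angle $\pst$. In particular $(1/2,2)$ fails.
\item[(ii)] The power of $\delta$ in Corollary \ref{cor:univ}\,(ii) cannot be improved.
\item[(iii)] Let $0\le\phi<\pst$ and $\alpha\ge0$, with $(\phi,\alpha)\ne(0,0)$. There is an operator satisfying \eqref{CTR}, \eqref{ATL} and \eqref{eq:hyp} with these $\phi,\alpha$, for which $(\rho,2)$ fails at the angle $\phi$ whenever $0\le\rho<\alpha+1/2$.
\end{itemize}
\end{thm}

\begin{proof}
By duality we may assume that $p>2$. We use the function
$$\Theta(z)=e^{4\pi iz}\Big(\frac{\sin\pi z}{\pi z}\Big)^2.$$
Its Fourier transform is supported in $[2\pi,6\pi]$. It equals $1$ at the origin and vanishes at the other integers. For $\Imag z\ge-1$ it satisfies $|\Theta(z)|+|\Theta'(z)|\lesssim(1+|z|)^{-2}$.

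\emph{Proof of (i) and (ii).} Let $\phi=\pst$. The map $h\mapsto e^{-2x/p}h$ is an isometry of $L^p(dx)$ onto $L^p(e^{2x}dx)$. For the functions $m$ considered below, a shift of contour shows that it turns $m(\mD)$ into the Fourier multiplier with symbol $m(\la(\xi))$, where
$$\la(\xi)=1+(\xi-i\sin\phi)^2.$$
This parabola lies in $\overline{S_\phi}$ and touches the lower boundary ray at $\xi_0=\cos\phi$. The number $z_0=\log\la(\xi_0)=\log(2\cos\phi)-i\phi$ satisfies
\begin{equation}\label{eq:tangent}
\log\la\big(\xi_0(1+t)\big)=z_0+t+O(t^2),\qquad t\to0.
\end{equation}

Let $n,K\ge1$ be integers and let $R\ge1$. By Khintchine's inequality there are signs $\epsilon_j$ with $\|\sum_{j=1}^n\epsilon_je^{ijx}\|_{L^p(\mathbb T)}\lesssim n^{1/2}$. Put
$$\Theta_K(z)=\frac1K\sum_{l=0}^{K-1}\Theta(4^lz),\qquad H(z)=\sum_{j=1}^n\epsilon_j\Theta_K(z-j),\qquad m(\la)=H\big(R(\log\la-z_0)\big).$$
Then $\|m\|_{H^\infty(S_\phi)}\lesssim1$, uniformly in all the parameters. The function $b(t)=m(\la(\xi_0(1+t/R)))$ is a continuous multiplier of $L^p(\R)$ with norm $\|m(\mD)\|_{p\to p}$. By de Leeuw's theorem \cite{dL}, the sequence $(b(j))_{j\in\Z}$ is a multiplier of $L^p(\mathbb T)$ with no greater norm.

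We have $H(j)=\epsilon_j$ for $1\le j\le n$. So \eqref{eq:tangent} gives $|b(j)-\epsilon_j|\le1/2$ for these $j$, provided that $R\ge C_Kn^2$. Apply the multiplier to $\sum\epsilon_je^{ijx}$ and pair the result with $\sum_{j=1}^ne^{ijx}$, whose $L^{p'}$ norm is $O(n^{1/p})$. This gives
$$\frac n2\le\Big|\sum_{j=1}^nb(j)\epsilon_j\Big|\lesssim\|m(\mD)\|_{p\to p}\,n^{1/2+1/p}.$$
Thus
\begin{equation}\label{eq:big}
\|m(\mD)\|_{p\to p}\gtrsim n^\beta\qquad\text{whenever }R\ge C_Kn^2.
\end{equation}
In the variable $\log\la$, one boundary function of $m$ is a translate of $H(R\,\cdot)$ and the other is a Poisson integral of it. Hence $\|m_{\pm1}\|_{\rho,r}\lesssim\|D^\rho[H(R\,\cdot)]\|_{L^r(\R)}$.

Take first $K=1$ and $R=C_1n^2$. Bernstein's inequality gives
$$\|m_{\pm1}\|_{\rho,r}\lesssim R^\rho(n/R)^{1/r}\approx n^{2\rho-1/r}.$$
So \eqref{eq:big} contradicts \eqref{eq:apriori} if $\rho<(\beta+1/r)/2$. For $K=1$ the function $m$ is also uniformly bounded on $S_{\phi+1/R}$. Taking $R=1/\delta$ and $n\approx\delta^{-1/2}$, we get (ii) for $d=1$. Tensor products give (ii) for all $d$.

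Next let $r<\infty$ and $\rho=1/r$. The seminorm $\||\partial|^{1/r}h\|_{L^r(\R)}$ is dilation invariant, and the functions $\Theta(4^l\cdot)$ have lacunary spectra. Since $r\ge2$, the Littlewood--Paley and Minkowski inequalities give $\||\partial|^{1/r}\Theta_K\|_{L^r(\R)}\lesssim K^{-1/2}$. Therefore
$$\|m_{\pm1}\|_{1/r,r}\lesssim(n/R)^{1/r}+nK^{-1/2}.$$
With $K=n^2$ and $R$ large this is $O(1)$, and \eqref{eq:big} again contradicts \eqref{eq:apriori}. So every $\rho\le1/r$ fails. Since $\gamma=\max(1/r,(\beta+1/r)/2)$, item (i) follows.

\emph{Proof of (iii).} If $\alpha=0$, take $L=\mD^{\phi/\pst}$. It satisfies \eqref{CTR} by subordination and \eqref{eq:hyp} by Theorem \ref{thm:ima}. The conclusion follows from (i).

Let $\alpha>0$. We construct $L$ as a product $L_0\otimes e^B$, where $B$ is responsible for the polynomial growth and $L_0$ for the angle.

Put $\sigma=\alpha/\beta$ and fix an integer $k\ge\sigma/2$. For $R=1,2,\ldots$ let $X_R$ be the two-point space with masses $1$ and $R^{\sigma/k}$. Let $P_R$ be the orthogonal projection onto the unit vector $e=2^{-1/2}(1,R^{-\sigma/(2k)})$. For $1\le s\le\infty$ the norm $\|P_R\|_{s\to s}=\|e\|_s\|e\|_{s'}$ is at most $R$ and is comparable to $R^{(\sigma/k)|1/s-1/2|}$. Let $P_R^{(j)}$ denote $P_R$ acting in the $j$-th variable of $X_R^k$. For a small $\delta>0$ define, on the disjoint union of the spaces $X_R^k$,
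$$B=\bigoplus_R\frac\delta R\sum_{j=1}^kP_R^{(j)}.$$
Then $\|B\|_{s\to s}\le k\delta$. On the $R$-th summand $e^{iuB}=\big(I+(e^{iu\delta/R}-1)P_R\big)^{\otimes k}$. Hence
\begin{equation}\label{eq:B}
\|e^{iuB}\|_{s\to s}\lesssim\sup_R\Big(1+\min\big(1,\tfrac{|u|}R\big)R^{(\sigma/k)|1/s-1/2|}\Big)^k\lesssim(1+|u|)^{\sigma|1/s-1/2|}.
\end{equation}

Next, for $h>0$ and $0\le c<1$, consider on $\Z$ with masses $e^{2hx}$ the self-adjoint operator
$$L_0f(x)=f(x)-c\,\frac{e^hf(x+1)+e^{-h}f(x-1)}{2\cosh h}.$$
It satisfies $\|L_0-I\|_{s\to s}\le c$ for all $s$. On $L^p$ it is isometrically equivalent to the convolution operator on $\ell^p(\Z)$ with symbol
$$\la(\xi)=1-a\cos\xi-ib\sin\xi,\qquad a=c\,\frac{\cosh(h\sin\pst)}{\cosh h},\quad b=c\,\frac{\sinh(h\sin\pst)}{\cosh h}.$$
The maximum of $|\arg\la(\xi)|$ is $\arctan(b/\sqrt{1-a^2})$. It vanishes for $c=0$, and tends to $\pst$ when first $c\to1$ and then $h\to0$. So we can choose $c$ and $h$ for which it equals $\phi$. Take $\xi_0$ with $\arg\la(\xi_0)=-\phi$, and let $z_0=\log\la(\xi_0)$.

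We claim that $\|L_0^{iu}\|_{p\to p}\lesssim e^{\phi|u|}$. If $\phi=0$, then $L_0=I$. Otherwise, by symmetry, it is enough to consider $u\ge1$. The curve $\la(\xi)$ is an ellipse, so $\arg\la(\xi)+\phi\approx|\xi-\xi_0|^2$ for $|\xi-\xi_0|\le\pi$, and $(\log\la)'(\xi_0)$ is real. Let $n$ be an integer nearest to $u(\log\la)'(\xi_0)$, and put $w(\xi)=e^{-\phi u}\la(\xi)^{iu}e^{-in\xi}$. For some $c'>0$,
$$|w(\xi)|\le e^{-c'u|\xi-\xi_0|^2},\qquad|w'(\xi)|\lesssim(1+u|\xi-\xi_0|)\,|w(\xi)|.$$
Thus $\|w\|_{L^2(\mathbb T)}\lesssim u^{-1/4}$ and $\|w'\|_{L^2(\mathbb T)}\lesssim u^{1/4}$. The Carlson--Beurling inequality $\|\widehat w\|_{\ell^1}\lesssim\|w\|_2+(\|w\|_2\|w'\|_2)^{1/2}$ proves the claim.

Let $L=L_0\otimes e^B$. By the claim and \eqref{eq:B} it satisfies \eqref{eq:hyp}. If $\delta$ is small, then $\|L-I\|_{s\to s}<1$ for all $s$, which gives \eqref{CTR} and \eqref{ATL}. Consider
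$$m(\la)=\Theta\big(R\delta^{-1}(\log\la-z_0)-k\big).$$
Then $\|m\|_{H^\infty(S_\phi)}\lesssim1$ and $\|m_{\pm1}\|_{\rho,2}\lesssim R^{\rho-1/2}$. On $\Z\times X_R^k$ the operator $m(L)$ is equivalent to a convolution with a continuous matrix-valued symbol. The value of this symbol at $\xi_0$ is
$$\Theta\Big(\sum_{j=1}^kP_R^{(j)}-k\Big)=P_R^{\otimes k}.$$
Consequently $\|m(L)\|_{p\to p}\ge\|P_R\|_{p\to p}^k\approx R^\alpha$. If $\rho<\alpha+1/2$, this contradicts \eqref{eq:apriori} as $R\to\infty$.
\end{proof}

\begin{remark}
In \cite{W} the operators corresponding to $\phi_j=0$ are assumed to satisfy $\|A^{iu}\|_{s\to s}\lesssim(1+|u|)^{\sigma|1/s-1/2|}$ for all $1<s<\infty$, with some $\sigma>0$. By \eqref{eq:B} our example has this property. So for $r=2$ no threshold in Theorem \ref{thm:main} can be lowered, for any choice of the parameters allowed in \cite[Theorem 3.1]{W}. The bound \eqref{eq:ima} is optimal as well, since the symbol of $\mD$ touches both boundary rays of $S_{\pst}$ and so $\|\mD^{iu}\|_{p\to p}\ge e^{\pst|u|}$.
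\end{remark}

\end{document}
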